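\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{esint}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{Part}{Part}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of strong density for higher order\\
Sobolev spaces into compact manifolds}
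\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(N^n\) be a compact manifold, \(k \ge 1\) an integer and \(1 \le p < m/k\).
We give a short proof of the theorem of Bethuel (\(k = 1\)) and of Bousquet, Ponce and Van Schaftingen (\(k \ge 2\)) that \(C^\infty(\overline{Q}^m; N^n)\) is strongly dense in \(W^{k,p}(Q^m; N^n)\) exactly when \(\pi_{\floor{kp}}(N^n)\) is trivial.
One averaging formula approximates any Sobolev map by maps \(F(x, \Phi(x))\), where \(F\) is smooth and \(\Phi\) is an explicit map onto the skeleton of a grid.
Under the topological assumption, the singularities are then removed by mollifying \(\Phi\).
\end{abstract}

\section{Introduction}

Let \(N^n \subset \R^\nu\) be a smooth compact connected submanifold without boundary, and let \(Q^m = (-1,1)^m\).
For an integer \(k \ge 1\) and \(1 \le p < \infty\), we consider
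\[
W^{k,p}(Q^m; N^n) = \bigl\{ u \in W^{k,p}(Q^m; \R^\nu) : u(x) \in N^n \text{ for almost every } x \bigr\},
\]
and we denote by \(H^{k,p}(Q^m; N^n)\) the closure of \(C^\infty(\overline{Q}^m; N^n)\) for the \(W^{k,p}\) norm.
When \(kp \ge m\), the two sets coincide, because the mollifications of a Sobolev map stay uniformly close to \(N^n\) \cite{SU83}.
In the remaining range, equality is decided by a single homotopy group:

\begin{theorem}
\label{thmMain}
Assume that \(kp < m\).
The equality \(H^{k,p}(Q^m; N^n) = W^{k,p}(Q^m; N^n)\) holds if and only if \(\pi_{\floor{kp}}(N^n) \simeq \{0\}\).
\end{theorem}

The obstruction was found by Schoen and Uhlenbeck \cite{SU83}, Bethuel and Zheng \cite{BZ} and Escobedo \cite{Escobedo}.
That there is no other one is due to Bethuel \cite{Bethuel} for \(k = 1\), see also Hang and Lin \cite{HangLin}, and to Bousquet, Ponce and Van Schaftingen \cite{BPVS15} for \(k \ge 2\).
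The proof in \cite{BPVS15} combines four constructions: opening, adaptive smoothing, thickening and shrinking.
The same four underlie Detaille's extension to fractional spaces \cite{Detaille23} and the characterization of approximable maps in \cite{BPVS25}.
Shorter arguments are available when the lower homotopy groups of \(N^n\) vanish as well \cite{Hajlasz, BPVS13, Detaille24}.

The purpose of this paper is to give a short proof of Theorem~\ref{thmMain} for every \(N^n\), \(k\) and \(p\).
It uses no opening, thickening or shrinking.
In particular, it involves no induction on the dimension of faces, no Jacobian estimate, no restriction of a nonsmooth map to a skeleton and no theory of VMO maps.
The cases where \(p = 1\) or \(kp\) is an integer need no separate treatment.

On the way we recover the companion result \cite[Theorem~3]{BPVS15}, which makes no assumption on the topology of \(N^n\).
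Let \(R_i(Q^m; N^n)\) be the class of maps \(v\) for which there is a finite union \(T\) of \(i\) dimensional planes such that \(v \in C^\infty(\overline{Q}^m \setminus T; N^n)\) and \(\dist(\cdot, T)^j \abs{D^j v}\) is bounded for each \(j \ge 1\).

\begin{theorem}
\label{thmR}
Assume that \(kp < m\).
Every map in \(W^{k,p}(Q^m; N^n)\) is a strong limit of maps in \(R_{m - \floor{kp} - 1}(Q^m; N^n)\).
\end{theorem}

Here is an outline of the argument.
Let \(S\) be the \(\floor{kp}\) dimensional skeleton of a grid of small mesh \(\eta\), and let \(\varphi\) be a mollifier.

\begin{description}
\item[Rounding]
We mollify the map that rounds a point to the nearest vertex, with a radius comparable to the distance to the dual skeleton.
This gives a map \(\Phi\) with values in \(S\), which belongs locally to \(W^{k,p}\).

\item[Covering]
A cube, of any size, is bad if the weighted average of \(u\) on it is far from \(N^n\).
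By Vitali's lemma, after a suitable translation of the grid, the bad cubes of radius at most \(\eta\) that meet \(S\) are confined to a set of measure \(o(\eta^{kp})\).
Moreover, for some \(0 < s < \eta\), no bad cube of radius \(s\) meets \(S\).

\item[Averaging]
Taking a cutoff function \(\theta\) equal to \(1\) around that small set, we let
\[
w(x) = \int_{\R^m} \varphi(z)\, u\Bigl( (1 - \theta(x))\,(x + \eta z) + \theta(x)\,(\Phi(x) + s z) \Bigr) \dif z .
\]
This is an average of \(u\) on a cube that always contains the point \(\Phi(x) \in S\), and such a cube cannot be bad.
Hence \(w\) can be projected onto \(N^n\).
Fubini's theorem shows that \(w\) is close to \(u\) in \(W^{k,p}\).
\end{description}

The projection of \(w\) has the form \(F(x, \Phi(x))\) with \(F\) smooth, and this yields Theorem~\ref{thmR}.
The pairs \((x, \Phi(x))\) lie in a compact set \(Z \subset \R^{2m}\) that deforms onto the \(\floor{kp}\) dimensional skeleton of a box, and \(F(Z) \subset N^n\).
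If \(\pi_{\floor{kp}}(N^n)\) is trivial, then \(F|_Z\) extends to a smooth map from the whole of \(\R^{2m}\) into \(N^n\).
No constraint on \(\Phi\) is left, and an ordinary mollification of \(\Phi\) finishes the proof.

Several ingredients come from earlier work.
The distinction between good and bad cubes is Bethuel's \cite{Bethuel}.
Mollification with a variable radius and the estimate of its distance to \(N^n\) go back to Schoen and Uhlenbeck \cite{SU82, SU83}, and the covering argument is a standard one in partial regularity theory.
Retracting onto a skeleton and averaging over translations is the method of Federer and Fleming \cite{FF}.
It appears for Sobolev maps in \cite{White, HangLin, BM} and, in local form, in the opening construction \cite{BL, BPVS15}.
Bad cubes at all scales are used for the extension of traces in \cite{BVS, VS}.
The homotopy argument on the skeleton is that of Hang and Lin \cite{HangLin}, see also \cite[Section~7]{BPVS15}, and mollifying the inner map of a composition is familiar from liftings \cite{BZ}.
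What we have not found in the literature is the formula for \(w\), the way it is estimated, and the factorization through \(Z\).

\section{Composition}
\label{sectionComposition}

Throughout the paper, \(kp < m\) and
\[
q = kp, \qquad \ell = \floor{kp}, \qquad \text{so that} \qquad 1 \le \ell \le q < \ell + 1 \le m .
\]
Distances in \(\R^m\) are measured with the maximum norm \(\abs{\cdot}_\infty\).
The closed cube of center \(y\) and radius \(t\) is \(Q_t(y) = y + [-t,t]^m\), and \(Q_t = Q_t(0)\).
Constants \(C\) may change from line to line.
They never depend on the point under consideration, nor on the parameters \(\eta, r, s, t, a, b\) introduced below.

We fix \(\iota > 0\) and \(\Pi \in C^\infty(\R^\nu; \R^\nu)\) such that \(\Pi\) is the nearest point projection onto \(N^n\) on the set \(\{\dist(\cdot, N^n) < \iota\}\).
We also fix a nonnegative \(\varphi \in C_c^\infty(Q^m)\) with integral \(1\).
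Given a locally integrable map \(u\), we write
\begin{equation}
\label{eqU}
U(y,t) = \int_{Q^m} \varphi(z)\, u(y + tz) \dif z = \frac{1}{t^m} \int_{\R^m} \varphi\Bigl(\frac{z - y}{t}\Bigr) u(z) \dif z ,
\end{equation}
which is a smooth function of \((y,t)\) for \(t > 0\).

For smooth maps \(F\) and \(\Psi\), the derivative \(D^j(F \circ \Psi)\) is a sum of terms
\begin{equation}
\label{eqFaa}
D^i F(\Psi)[D^{j_1}\Psi, \dotsc, D^{j_i}\Psi], \qquad j_1 + \dotsb + j_i = j, \quad j_1, \dotsc, j_i \ge 1 .
\end{equation}
Thus, at a point where \(\abs{D^i \Psi} \le A \rho^{-i}\) for \(i = 1, \dotsc, j\), we have
\begin{equation}
\label{eqChain}
\abs{D^j (F \circ \Psi)} \le C \rho^{-j} \sum_{i=1}^j A^i \abs{D^i F(\Psi)} .
\end{equation}

The Gagliardo--Nirenberg inequality \cite{Gagliardo, Nirenberg} states that, on an open cube \(\Omega\), for \(v \in W^{k,p} \cap L^\infty\) and \(1 \le j \le k\),
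\begin{equation}
\label{eqGN}
\norm{D^j v}_{L^{q/j}(\Omega)} \le C \norm{v}_{L^\infty(\Omega)}^{1 - j/k} \norm{v}_{W^{k,p}(\Omega)}^{j/k} .
\end{equation}
It has the following well known consequence.

\begin{lemma}
\label{lemmaComposition}
Let \(F \in C^\infty(\R^M; \R^\nu)\).
If a uniformly bounded sequence \((\Psi_h)_{h \in \N}\) converges to \(\Psi\) in \(W^{k,p}(Q^m; \R^M)\), then \(F \circ \Psi_h\) and \(F \circ \Psi\) belong to \(W^{k,p}(Q^m; \R^\nu)\), and \(F \circ \Psi_h \to F \circ \Psi\) in this space.
\end{lemma}

\begin{proof}
By \eqref{eqGN}, \(D^j \Psi_h \to D^j \Psi\) in \(L^{q/j}\) for \(1 \le j \le k\).
For every \(i \ge 0\), \(D^i F(\Psi_h) \to D^i F(\Psi)\) boundedly and in measure.
By H\"older's inequality, each term \eqref{eqFaa} then converges in \(L^{q/j}(Q^m) \subset L^p(Q^m)\).
Applied to smooth approximations, this shows that the chain rule holds for every bounded \(W^{k,p}\) map.
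Applied to \((\Psi_h)\), it gives the convergence.
\end{proof}

We also use an elementary remark.
Let \(T\) be a locally finite union of planes of codimension \(\ell + 1\), and let \(d = \dist(\cdot, T)\).
Since \(q < \ell + 1\), the function \(d^{-q}\) is locally integrable.
Since \(\ell + 1 \ge 2\), almost every line parallel to a coordinate axis misses \(T\).
Therefore, a locally bounded map \(v\) that is smooth outside \(T\) satisfies
\begin{equation}
\label{eqRemovable}
\abs{D^j v} \le C d^{-j} \text{ for } j = 1, \dotsc, k \quad \Longrightarrow \quad v \in W^{k,p}_{\mathrm{loc}} .
\end{equation}

\section{Rounding}

Given \(\eta > 0\) and \(a \in \R^m\), the grid with vertices \(a + \eta\Z^m\) has the \(\ell\) dimensional skeleton \(S_a\) and the dual skeleton \(T_a\) defined by
\begin{align*}
S_a &= \bigl\{ x \in \R^m : x_i - a_i \in \eta\Z \text{ for at least } m - \ell \text{ indices } i \bigr\}, \\
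T_a &= \bigl\{ x \in \R^m : x_i - a_i \in \eta(\Z + \tfrac12) \text{ for at least } \ell + 1 \text{ indices } i \bigr\} .
\end{align*}
The dependence on \(\eta\) is omitted from the notation.
The set \(T_a\) is a locally finite union of planes of codimension \(\ell + 1\), and \(d_a = \dist(\cdot, T_a)\) satisfies \(d_a \le \eta/2\).
By periodicity and scaling, for every \(y \in \R^m\),
\begin{equation}
\label{eqWeight}
\int_{Q_{8\eta}(y)} d_a^{-q} \le C \eta^{m-q} .
\end{equation}

\begin{proposition}
\label{propRounding}
For every \(\eta > 0\), there are smooth maps \(\Phi_a : \R^m \setminus T_a \to \R^m\), indexed by \(a \in \R^m\), such that
\begin{enumerate}[$(i)$]
\item \(\Phi_a(x) \in S_a\) and \(\abs{\Phi_a(x) - x}_\infty \le \eta\) for every \(x \notin T_a\),
\item \(\abs{D^j \Phi_a} \le C \eta\, d_a^{-j}\) for every \(j \ge 1\), with \(C\) depending on \(j\),
\item for every Borel function \(G : \R^m \to [0, \infty]\),
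\[
\fint_{Q_\eta} \biggl( \int_{\R^m} \Bigl(\frac{\eta}{d_a(x)}\Bigr)^q G(\Phi_a(x)) \dif x \biggr) \dif a \le C \int_{\R^m} G .
\]
\end{enumerate}
In particular, by \eqref{eqRemovable}, \(\Phi_a \in W^{k,p}_{\mathrm{loc}}(\R^m; \R^m)\).
\end{proposition}

\begin{proof}
By scaling we may take \(\eta = 1\).
We construct \(\Phi_0\), and we set \(\Phi_a(x) = a + \Phi_0(x - a)\).
Let \(\delta \in C^\infty(\R^m \setminus T_0)\) be a regularized distance to the closed set \(T_0\) \cite[Chapter~VI, Theorem~2]{Stein}, normalized so that
\[
d_0 / C \le \delta \le d_0 / 2 \qquad \text{and} \qquad \abs{D^j \delta} \le C d_0^{1-j} \quad \text{for } j \ge 1 .
\]
Denote by \([y] \in \Z^m\) the point with coordinates \(\floor{y_i + \frac12}\), and let
\[
V(x,t) = \int_{Q^m} \varphi(z)\, [x + tz] \dif z, \qquad \Phi_0(x) = V(x, \delta(x)) .
\]

The cube \(Q_{\delta(x)}(x)\) misses \(T_0\), so at most \(\ell\) of the intervals \([x_i - \delta(x), x_i + \delta(x)]\) meet \(\Z + \frac12\).
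For each of the other indices \(i\), the \(i\)th coordinate of \([\,\cdot\,]\) is constant on this cube, and thus the \(i\)th coordinate of \(\Phi_0(x)\) is an integer.
Hence \(\Phi_0(x) \in S_0\).
Moreover, \(\abs{\Phi_0(x) - x}_\infty \le \frac12 + \delta(x) \le 1\).
This proves \((i)\).

For \(t \le \frac12\), the map \([\,\cdot\,]\) differs from a constant by at most \(1\) on \(Q_t(x)\).
Subtracting this constant and differentiating the kernel in \eqref{eqU}, we get \(\abs{D^i V(x,t)} \le C t^{-i}\) for \(i \ge 1\).
Now \((ii)\) follows from \eqref{eqChain} with \(\Psi(x) = (x, \delta(x))\), \(A = C d_0\) and \(\rho = d_0\).

For \((iii)\), we replace \(x\) by \(x + a\) and use Fubini's theorem twice.
Since \(\Phi_0(x) + Q_1 \subset Q_2(x)\), the left-hand side equals
\[
\int_{\R^m} d_0(x)^{-q} \fint_{Q_1} G(a + \Phi_0(x)) \dif a \dif x
\le \int_{\R^m} d_0(x)^{-q} \biggl( \int_{Q_2(x)} G \biggr) \dif x
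= \int_{\R^m} G(y) \biggl( \int_{Q_2(y)} d_0^{-q} \biggr) \dif y ,
\]
and we conclude by \eqref{eqWeight}.
\end{proof}

\section{Covering}

In this section, \(\Omega \subset \R^m\) is an open cube, \(u \in W^{1,q}(\Omega; N^n)\), and \(U\) is given by \eqref{eqU}.

\begin{definition}
A cube \(Q_t(y) \subset \Omega\) with \(t > 0\) is \emph{bad} for \(u\) if \(\dist(U(y,t), N^n) \ge \iota\).
\end{definition}

\begin{proposition}
\label{propCovering}
There are constants \(\kappa, C > 0\), independent of \(u\), with the following property.
For every \(r > 0\), there is an at most countable family \(\cB_r\) of cubes, with radii \(t_i \le 5r\), such that
\begin{enumerate}[$(i)$]
\item every bad cube of radius at most \(r\) is contained in a cube of \(\cB_r\),
\item \(\displaystyle \sum_i t_i^{m-q} \le C \int_\Omega \bigl( \abs{Du}^q - \kappa r^{-q} \bigr)_+\).
\end{enumerate}
\end{proposition}

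\begin{proof}
Since \(u\) takes its values in \(N^n\), the Poincar\'e inequality gives
\[
\dist(U(y,t), N^n) \le \fint_{Q_t(y)} \abs{U(y,t) - u}
\le C \fint_{Q_t(y)} \fint_{Q_t(y)} \abs{u(z) - u(z')} \dif z \dif z'
\le C t \biggl( \fint_{Q_t(y)} \abs{Du}^q \biggr)^{1/q} .
\]
Hence there is \(\kappa > 0\) such that \(\fint_{Q_t(y)} \abs{Du}^q \ge 2 \kappa t^{-q}\) on every bad cube.
If moreover \(t \le r\), then
\begin{equation}
\label{eqBad}
\kappa\, t^{m-q} \le \int_{Q_t(y)} \bigl( \abs{Du}^q - \kappa r^{-q} \bigr)_+ .
\end{equation}
By Vitali's covering lemma \cite[Theorem~1.2]{Heinonen}, the family of bad cubes of radius at most \(r\) has a disjoint subfamily such that each cube of the family meets a cube of the subfamily of at least half its radius.
Let \(\cB_r\) consist of the cubes of this subfamily, dilated by a factor \(5\) about their centers.
Then \((i)\) holds, and \((ii)\) follows by summing \eqref{eqBad} over the subfamily.
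\end{proof}

A translate of the skeleton meets few of these cubes on average:

\begin{corollary}
\label{corCounting}
Let \(0 < r \le \eta\), and let \(\mu_r(a)\) be the number of cubes of \(\cB_r\) that meet \(S_a\).
Then
\[
\fint_{Q_\eta} \mu_r(a) \dif a \le C \eta^{q-m} \int_\Omega \bigl( \abs{Du}^q - \kappa r^{-q} \bigr)_+ .
\]
\end{corollary}

\begin{proof}
If \(Q_t(y)\) meets \(S_a\), then \(\dist(y_i - a_i, \eta\Z) \le t\) for at least \(m - \ell\) indices \(i\).
Each of these conditions holds for a proportion at most \(2t/\eta\) of the values \(a_i \in [-\eta, \eta]\).
When \(t \le 5\eta\), the proportion of \(a \in Q_\eta\) for which \(Q_t(y)\) meets \(S_a\) is therefore at most
\[
\binom{m}{\ell} \Bigl( \frac{2t}{\eta} \Bigr)^{m-\ell} \le C \Bigl( \frac{t}{\eta} \Bigr)^{m-q} ,
\]
because \(\ell \le q\).
It remains to sum over \(\cB_r\).
\end{proof}

\section{Density of the class \boldmath\(R_{m - \floor{kp} - 1}(Q^m; N^n)\)}
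\label{sectionDensity}

Given \(\eta > 0\) and \(a \in \R^m\), let \(K\) be the smallest box that contains \(Q_{1+\eta}\) and is a union of closed cells of the grid \(a + \eta\Z^m\).
Thus \(K \subset Q_{1+2\eta}\).
We define the compact set
\begin{equation}
\label{eqZ}
Z = \bigl\{ (x,y) \in K \times (K \cap S_a) : \abs{x - y}_\infty \le \eta \bigr\} .
\end{equation}
By Proposition~\ref{propRounding}~\((i)\), \((x, \Phi_a(x)) \in Z\) for every \(x \in \overline{Q}^m \setminus T_a\).
We prove a more precise form of Theorem~\ref{thmR}:

\begin{theorem}
\label{thmFactorization}
Every \(u \in W^{k,p}(Q^m; N^n)\) is a limit in \(W^{k,p}\) of maps of the form
\[
x \longmapsto F(x, \Phi_a(x)), \qquad \text{where } F \in C^\infty(\R^{2m}; \R^\nu) \text{ and } F(Z) \subset N^n .
\]
Here \(\eta\), \(a\) and \(F\) vary along the approximating sequence.
\end{theorem}

By \eqref{eqChain} and Proposition~\ref{propRounding}~\((ii)\), the product of \(d_a^j\) with the \(j\)th derivative of such a map is bounded on \(\overline{Q}^m \setminus T_a\).
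On \(\overline{Q}^m\), the function \(d_a\) is the distance to finitely many of the planes of \(T_a\).
So these maps belong to \(R_{m-\ell-1}(Q^m; N^n)\), and Theorem~\ref{thmR} follows.

\begin{proof}[Proof of Theorem~\ref{thmFactorization}]
The dilations \(u(\cdot/(1+\gamma))\) tend to \(u\) in \(W^{k,p}(Q^m)\) as \(\gamma \to 0^+\).
We may thus suppose that \(u \in W^{k,p}(\Omega; N^n)\), where \(\Omega = (-1-\gamma, 1+\gamma)^m\) and \(\gamma > 0\).
We extend \(u\) by zero, so that \(U\) is smooth and bounded on \(\R^m \times (0, \infty)\).
By \eqref{eqGN}, the function
\[
g = \sum_{j=1}^k \abs{D^j u}^{q/j}
\]
is integrable on \(\Omega\).
For \(r > 0\), let \(g_r = (g - \kappa r^{-q})_+\) in \(\Omega\) and \(g_r = 0\) elsewhere.
By dominated convergence,
\[
\varepsilon_r = \int_{\R^m} g_r \longrightarrow 0 \qquad \text{as } r \to 0 .
\]
Since \(g \ge \abs{Du}^q\), the integral on the right-hand side of Corollary~\ref{corCounting} is at most \(\varepsilon_r\).

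Let \(0 < \eta < \gamma/3\).
Every cube of radius at most \(\eta\) centered in \(K\) is then contained in \(\Omega\).
The proof has four parts, in which we choose a radius \(s\), a translation \(a\) and a shift \(b\), in this order.

\begin{Part}
Choice of the grid.
\end{Part}

Take \(0 < s < \eta\) such that \(\eta^{q-m} \varepsilon_s \le \eta\).
Fix, independently of \(\eta\), a smooth function \(\beta : \R \to [0,1]\) with \(\beta = 0\) on \((-\infty, 0]\) and \(\beta = 1\) on \([1, \infty)\).
Let
\[
\tau(\lambda) = (1 - \beta(\lambda))\,\eta + \beta(\lambda)\, s,
\qquad
G(y) = \int_{-1}^{2} \biggl( \fint_{Q_{2\tau(\lambda)}(y)} g_\eta \biggr) \dif \lambda .
\]
The function \(G\) does not depend on \(a\), and \(\int_{\R^m} G = 3 \varepsilon_\eta\) by Fubini's theorem.
We apply Corollary~\ref{corCounting} with \(r = s\) and with \(r = \eta\), and Proposition~\ref{propRounding}~\((iii)\).
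Adding the three averages, we find \(a \in Q_\eta\) such that
\begin{equation}
\label{eqChoice}
\mu_s(a) + \eta^{m-q} \mu_\eta(a) + \int_{\R^m} \Bigl( \frac{\eta}{d_a} \Bigr)^q G \circ \Phi_a \le \omega_\eta ,
\qquad \text{where } \omega_\eta = C (\eta + \varepsilon_\eta) .
\end{equation}
As \(\omega_\eta \to 0\), we may assume that \(\omega_\eta < 1\).
The integer \(\mu_s(a)\) then vanishes, and therefore
\begin{equation}
\label{eqNoSmallBad}
\text{no bad cube of radius } s \text{ meets } S_a .
\end{equation}
Let \(Y\) be the set of centers of the cubes of \(\cB_\eta\) that meet \(S_a\).
It has at most \(\mu_\eta(a)\) elements, and
\begin{equation}
\label{eqLargeBad}
\text{every bad cube of radius at most } \eta \text{ that meets } S_a \text{ lies in } Y + Q_{5\eta} .
\end{equation}
By \eqref{eqWeight} and \eqref{eqChoice}, the compact set \(E = Y + Q_{8\eta}\) satisfies
\begin{equation}
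\label{eqE}
\eta^{-q} \abs{E} \le \int_E d_a^{-q} \le C \eta^{m-q} \mu_\eta(a) \le C \omega_\eta .
\end{equation}

\begin{Part}
Construction of a smooth map \(F\) with \(F(Z) \subset N^n\).
\end{Part}

Mollifying at scale \(\eta\) twice the characteristic function of \(Y + Q_{7\eta}\), we get a smooth function \(\zeta : \R^m \to [0,2]\) such that \(\zeta = 2\) on \(Y + Q_{6\eta}\), \(\zeta = 0\) outside \(E\), and \(\abs{D^j \zeta} \le C \eta^{-j}\).
Given \(b \in [0,1]\), to be chosen in Part~3, let
\[
\theta(x) = \beta(\zeta(x) - b) .
\]
Then \(\theta = 1\) on \(Y + Q_{6\eta}\), \(\theta = 0\) outside \(E\), and \(\abs{D^j \theta} \le C \eta^{-j}\).
For \(x, y \in \R^m\), we define a center and a radius by
\[
c(x,y) = (1 - \theta(x))\, x + \theta(x)\, y,
\qquad
t(x) = (1 - \theta(x))\, \eta + \theta(x)\, s ,
\]
and we set
\[
F(x,y) = \Pi\bigl( U(c(x,y), t(x)) \bigr) .
\]
Since \(s \le t(x) \le \eta\), the map \(F\) is smooth on \(\R^{2m}\).

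Let \((x,y) \in Z\).
Then \(c(x,y) \in K\) and \(\abs{c(x,y) - y}_\infty \le (1 - \theta(x))\eta \le t(x)\), so that
\begin{equation}
\label{eqAnchor}
y \in Q_{t(x)}(c(x,y)) \subset \Omega .
\end{equation}
In particular, this cube meets \(S_a\).
If it were bad, then \eqref{eqLargeBad} would give \(y \in Y + Q_{5\eta}\), hence \(x \in Y + Q_{6\eta}\).
We would have \(\theta(x) = 1\) and \(t(x) = s\), in contradiction with \eqref{eqNoSmallBad}.
So the cube is not bad, and \(F(x,y) \in N^n\).

\begin{Part}
The shift \(b\) can be chosen so that the map \(w(x) = U\bigl( c(x, \Phi_a(x)), t(x) \bigr)\) satisfies
\begin{equation}
\label{eqEnergy}
\int_{E \cap Q^m} \abs{D^j w}^{q/j} \le C \omega_\eta \qquad \text{for } j = 1, \dotsc, k .
\end{equation}
\end{Part}

By Lemma~\ref{lemmaComposition}, \(w \in W^{k,p}(Q^m; \R^\nu)\).
We have \(w = U \circ \Psi\), where
\[
\Psi(x) = (x, \eta) + \theta(x) \bigl( \Phi_a(x) - x,\ s - \eta \bigr) .
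\]
Since \(d_a \le \eta\), Proposition~\ref{propRounding} and the Leibniz rule give
\begin{equation}
\label{eqPsi}
\abs{D^i \Psi} \le C \eta\, d_a^{-i} \qquad \text{for } i = 1, \dotsc, k .
\end{equation}

Let \(x \in Q^m \setminus T_a\), and write \(\Psi(x) = (c,t)\).
By \eqref{eqAnchor}, the cube \(Q_t(c)\) is contained in \(\Omega\) and in \(Q_{2t}(\Phi_a(x))\).
We differentiate the first integral in \eqref{eqU} with respect to both the center and the radius.
Using Jensen's inequality and \(g \le \kappa \eta^{-q} + g_\eta\), we get for \(1 \le i \le k\),
\[
\abs{D^i U(c,t)} \le C \fint_{Q_t(c)} \abs{D^i u}
\le C \biggl( \fint_{Q_t(c)} g \biggr)^{i/q}
\le C \eta^{-i} \bigl( 1 + \eta^q\, \Gamma_b(x) \bigr)^{i/q} ,
\]
where
\[
\Gamma_b(x) = \fint_{Q_{2t(x)}(\Phi_a(x))} g_\eta .
\]
By \eqref{eqChain} and \eqref{eqPsi}, it follows that \(\abs{D^j w} \le C d_a^{-j} (1 + \eta^q \Gamma_b)^{j/q}\), that is,
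\begin{equation}
\label{eqPointwise}
\abs{D^j w}^{q/j} \le C d_a^{-q} + C \Bigl( \frac{\eta}{d_a} \Bigr)^q \Gamma_b .
\end{equation}

The radius \(t(x)\) depends on \(a\) through \(\zeta\), and averaging in \(b\) removes this dependence.
Indeed, \(t(x) = \tau(\zeta(x) - b)\), and \(\zeta(x) - b\) runs through a subinterval of \([-1,2]\) as \(b\) runs through \([0,1]\).
Hence
\[
\int_0^1 \Gamma_b(x) \dif b \le G(\Phi_a(x)) .
\]
By Fubini's theorem and \eqref{eqChoice}, there is \(b \in [0,1]\) such that
\[
\int_{Q^m} \Bigl( \frac{\eta}{d_a} \Bigr)^q \Gamma_b \le \omega_\eta .
\]
Together with \eqref{eqE} and \eqref{eqPointwise}, this gives \eqref{eqEnergy}.

\begin{Part}
Convergence as \(\eta \to 0\).
\end{Part}

Outside the closed set \(E\), the map \(w\) is the usual mollification \(U(\cdot, \eta)\).
Therefore,
\[
\norm{w - u}_{W^{k,p}(Q^m)} \le \norm{U(\cdot, \eta) - u}_{W^{k,p}(Q^m)}
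+ \sum_{j=0}^k \Bigl( \norm{D^j u}_{L^p(E \cap Q^m)} + \norm{D^j w}_{L^p(E \cap Q^m)} \Bigr) .
\]
The first term tends to \(0\).
By \eqref{eqE}, \(\abs{E} \to 0\), so the terms \(\norm{D^j u}_{L^p(E \cap Q^m)}\) tend to \(0\).
So does \(\norm{w}_{L^p(E \cap Q^m)}\), as \(w\) is bounded independently of \(\eta\).
The remaining terms tend to \(0\) by \eqref{eqEnergy}, since \(q/j \ge p\).
Thus \(w \to u\) in \(W^{k,p}(Q^m)\).
By Lemma~\ref{lemmaComposition}, the maps \(F(\cdot, \Phi_a(\cdot)) = \Pi \circ w\) converge to \(\Pi \circ u = u\).
\end{proof}

\section{Smooth extension property}

The assumption on the homotopy group enters only through the next statement, which involves no estimate.

\begin{proposition}
\label{propExtension}
Assume that \(\pi_\ell(N^n) \simeq \{0\}\), and let \(Z\) be given by \eqref{eqZ}.
If \(F \in C^\infty(\R^{2m}; \R^\nu)\) and \(F(Z) \subset N^n\), then there exists \(\widetilde{F} \in C^\infty(\R^{2m}; N^n)\) such that \(\widetilde{F} = F\) on \(Z\).
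\end{proposition}

\begin{proof}
We first show that \(F|_Z : Z \to N^n\) is homotopic to a constant.
Let \(K^j\) be the union of the \(j\) dimensional faces of the cells of \(K\), so that \(K^\ell = K \cap S_a\).
As \(K\) is convex, the points \(((1 - \lambda) x + \lambda y, y)\) belong to \(Z\) whenever \((x,y) \in Z\) and \(0 \le \lambda \le 1\).
Hence \(F|_Z\) is homotopic to \((x,y) \mapsto f(y)\), where \(f : K^\ell \to N^n\) is defined by \(f(y) = F(y,y)\).
Since \(\pi_\ell(N^n) \simeq \{0\}\), the map \(f\) extends continuously to each face of dimension \(\ell + 1\), and thus to \(K^{\ell+1}\).
The inclusion \(K^\ell \subset K\) is homotopic in \(K\) to a constant map onto a vertex.
By the cellular approximation theorem \cite[Theorem~4.8]{Hatcher}, this homotopy can be deformed, keeping its two ends fixed, into one with values in \(K^{\ell+1}\).
Composing it with the extension of \(f\), we see that \(f\) is homotopic to a constant, and so is \(F|_Z\).

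The rest is a standard extension argument.
Let \(H : [0,1] \times Z \to N^n\) be a homotopy from \(F|_Z\) to a constant \(e\).
By Tietze's theorem, \(H\) extends to a continuous map \([0,1] \times \R^{2m} \to \R^\nu\) with \(H(1, \cdot) = e\).
By compactness, \(Z\) has a bounded open neighborhood \(O\) such that \(\dist(H, N^n) < \iota\) on \([0,1] \times O\).
Take a continuous function \(\sigma : \R^{2m} \to [0,1]\) equal to \(0\) on \(Z\) and to \(1\) outside \(O\).
Then \(F_0(z) = \Pi(H(\sigma(z), z))\) defines a uniformly continuous map \(\R^{2m} \to N^n\) that agrees with \(F\) on \(Z\).
Let \(F_1\) be a mollification of \(F_0\) such that \(\abs{F_1 - F_0} < \iota\).
Let \(\chi : \R^{2m} \to [0,1]\) be smooth, equal to \(1\) on \(Z\), and supported in the open set \(\{\abs{F - F_0} < \iota\}\).
The map \(\widetilde{F} = \Pi \circ (\chi F + (1 - \chi) F_1)\) has the required properties.
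\end{proof}

\section{Proof of Theorem~\ref{thmMain}}

\begin{proof}[Sufficiency]
Assume that \(\pi_\ell(N^n) \simeq \{0\}\).
By Theorem~\ref{thmFactorization} and Proposition~\ref{propExtension}, it is enough to approximate a map
\[
v(x) = \widetilde{F}(x, \Phi_a(x)), \qquad \text{where } \widetilde{F} \in C^\infty(\R^{2m}; N^n) .
\]
The map \(\Phi_a\) is locally bounded and belongs to \(W^{k,p}_{\mathrm{loc}}(\R^m; \R^m)\).
By mollification, there are smooth maps \(\Psi_h : \R^m \to \R^m\), uniformly bounded on \(Q^m\), that converge to \(\Phi_a\) in \(W^{k,p}(Q^m)\).
The maps \(x \mapsto \widetilde{F}(x, \Psi_h(x))\) belong to \(C^\infty(\overline{Q}^m; N^n)\), and they converge to \(v\) by Lemma~\ref{lemmaComposition}.
\end{proof}

For the converse we use the classical example \cite{SU83, BZ, Escobedo}.
Proposition~\ref{propCovering} takes the place of the usual slicing argument.

\begin{proof}[Necessity]
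Assume that smooth maps are dense.
It suffices to show that every smooth map \(f : \Sph^\ell \to N^n\) is homotopic to a constant.
For \(x = (x', x'') \in \R^{\ell+1} \times \R^{m-\ell-1}\), let \(u(x) = f(x'/\abs{x'})\), where \(\abs{x'}\) is the Euclidean norm.
By \eqref{eqRemovable}, \(u \in W^{k,p}(Q^m; N^n)\).
Let \(u_h \in C^\infty(\overline{Q}^m; N^n)\) converge to \(u\) in \(W^{k,p}\), and let \(U_h\) be associated to \(u_h\) by \eqref{eqU}.
Put
\[
I_r(v) = \int_{Q^m} \bigl( \abs{Dv}^q - \kappa r^{-q} \bigr)_+ .
\]
Then \(I_r(u) \to 0\) as \(r \to 0\).
By \eqref{eqGN}, \(Du_h \to Du\) in \(L^q\), so \(I_r(u_h) \to I_r(u)\) for each \(r > 0\).

Let \(\Sigma = \{ (x', 0) : \abs{x'} = \frac12 \}\), and fix \(\alpha > 0\) such that \(\Sigma + Q_{2\alpha} \subset Q^m \setminus \{x' = 0\}\).
The set of \(a \in \R^m\) for which \(a + \Sigma\) meets a cube \(Q_t(y)\) is \(Q_t(y) - \Sigma\).
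For \(t \le 5\alpha\), its measure is at most \(C t^{m-\ell} \le C t^{m-q}\).
Let \(r \le \alpha\).
By Proposition~\ref{propCovering} with \(\Omega = Q^m\), for every \(a\) outside a set of measure at most \(C_1 I_r(u_h)\), the sphere \(a + \Sigma\) meets no cube of radius at most \(r\) that is bad for \(u_h\).
The constant \(C_1\) does not depend on \(r\) or \(h\).

Since \(u\) is continuous on \(\Sigma + Q_{2\alpha}\), we may fix \(r \le \alpha\) such that \(C_1 I_r(u) < \abs{Q_\alpha}\) and \(\abs{U(\cdot, r) - u} < \iota/2\) on \(\Sigma + Q_\alpha\).
We then fix \(h\) so large that \(C_1 I_r(u_h) < \abs{Q_\alpha}\) and \(\abs{U_h(\cdot, r) - u} < \iota\) on \(\Sigma + Q_\alpha\).
There is thus \(a \in Q_\alpha\) such that \(\dist(U_h, N^n) < \iota\) on \((a + \Sigma) \times [0,r]\).
On \(a + \Sigma\), the two homotopies
\[
t \in [0,r] \longmapsto \Pi\bigl( U_h(\cdot, t) \bigr),
\qquad
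\lambda \in [0,1] \longmapsto \Pi\bigl( (1 - \lambda) U_h(\cdot, r) + \lambda u \bigr)
\]
take their values in \(N^n\) and together join \(u_h\) to \(u\).
The restriction of \(u_h\) to \(a + \Sigma\) is homotopic to a constant, because \(u_h\) is continuous on the whole cube.
The same is then true of the restriction of \(u\).
Moving \(a\) to \(0\) along a segment, we conclude that \(u|_\Sigma\), and hence \(f\), is homotopic to a constant.
\end{proof}

\section{Concluding remarks}

\subsection{The dimension of the skeleton}

The proof of Theorem~\ref{thmFactorization} puts two conditions on \(\ell\).
The inequality \(kp < \ell + 1\) makes the weight \(d_a^{-kp}\) locally integrable, and the inequality \(\ell \le kp\) bounds the number of cubes counted in Corollary~\ref{corCounting}.
The second one need not be strict, which is why integer values of \(kp\) cause no difficulty.
Similarly, when \(p > 1\) the averages of the derivatives of \(u\) could be bounded by maximal functions.
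The shift \(b\) avoids these and covers \(p = 1\) at the same time.

\subsection{Other domains and fractional spaces}

We have considered only the cube and integer values of \(k\), which is the setting of Theorem~\ref{thmMain}.
The contractibility of the box \(K\) in Proposition~\ref{propExtension} is essential: on other domains there may be global obstructions, discovered by Hang and Lin \cite{HangLin}.
For such domains and for fractional spaces, we refer to \cite{BM, Detaille23, BPVS25}.

\end{document}
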